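\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newcommand{\A}{\mathcal{A}}
\newcommand{\PA}{\mathbf{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Si}{\mathcal{S}_i}
\newcommand{\St}{\mathbf{St}}
\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\Ico}{\mathit{Ico}_{\N}}
\newcommand{\co}{\mathit{co}}
\newcommand{\coc}{\mathit{coc}}
\newcommand{\Ext}{\mathit{Ext}}
\newcommand{\cls}[1]{\langle #1\rangle}

\title{A short correctness proof for the computation of summaries by unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We revisit the \emph{summarization problem}, which asks for a transition system
whose traces are those of a parallel composition
$\PA=\A_1\parallel\dots\parallel\A_n$ as observed through one component $\A_i$.
Esparza, Jezequel, and Schwoon solved it with an unfolding algorithm that is easy
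to state but has an intricate correctness proof. We give a short proof of their
theorem, for the unchanged algorithm, for every search strategy, and for both
finite and infinite traces. Termination is obtained from a minimal infinite
configuration, and completeness from one induction on the length of an execution.
The same induction also handles \emph{weighted} systems.
\end{abstract}

\section{Introduction}

We consider a basic task of compositional verification. A system
$\PA=\A_1\parallel\dots\parallel\A_n$ interacts with its environment only through
the actions of an interface $\A_i$, and we want to replace it by a single
transition system, a \emph{summary}, that shows the same sequences of interface
actions. A summary can be read off the state space of $\PA$, but this space is
often huge even when the summary is small.

Esparza, Jezequel, and Schwoon~\cite{EJS} compute a summary from a finite prefix of
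the unfolding of $\PA$. The difficulty lies in the silent loops, those without
interface actions. They must be stopped for the prefix to be finite, yet stopping
them too early loses traces. The algorithm of~\cite{EJS} therefore suspends the
exploration at \emph{cut-off candidates} and resumes it if necessary. The main
result of that paper (Theorem~2 of the full version, whose numbering we use) says
that the algorithm terminates and yields a summary, whatever the order in which it
adds events.

The original proof has two laborious parts. For termination, it shows that every
infinite causal chain has a subchain for a stronger causal relation, by following
how information spreads among the components. For completeness, it first treats
systems that cannot run silently forever. It brings histories into a
\emph{succinct} normal form, later refined to a \emph{strongly succinct} one, and
carries a three-part invariant along a decomposition of these histories.

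We present a proof that needs none of this. It rests on two observations.
\begin{itemize}
\item An infinite prefix has an infinite configuration in which \emph{each event
precedes all but finitely many of the others}. This is a fact about partial orders,
with a proof of a few lines. In such a configuration, strong causality is obtained
just by choosing events late enough.
\item Completeness can be proved for \emph{all} finite executions at once, by
induction on their length. If an execution meets a candidate, we delete a silent
loop from it. Otherwise its first interface event is in the prefix, and we take one
step in the summary. In both cases a shorter execution remains, and there is no
normal form to maintain. Infinite traces follow by K\"onig's lemma.
\end{itemize}
Besides K\"onig's lemma, we use only three elementary properties of unfoldings,
recalled in Section~\ref{sec:prelim}.

\smallskip
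{\bf Related work.} The algorithm, its definitions, and the theorem are due
to~\cite{EJS}, and we know of no other proof. We keep three ideas from the original
one: the argument that the summary has no spurious traces, the pigeonhole argument
on global states and concurrent interface events, and the deletion of the loop
between a candidate and its companion. In particular, the path argument in our
Lemma~\ref{lem:loop} is that of \cite[Lemma~2]{EJS}, and we give it in full.

Proving a prefix complete by replacing a configuration with a smaller one goes back
to McMillan~\cite{McM} and to Esparza, R\"omer, and Vogler~\cite{ERV}. Finiteness is
usually derived from a version of K\"onig's lemma for branching
processes~\cite{KKV}, which provides an infinite chain. We use instead Pouzet's
\emph{posets of minimal type}, the infinite posets whose proper initial segments are
all finite~\cite{PS,AP}. That every infinite poset with finite levels of finite
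height has an initial segment of this type is known, see e.g.\
\cite[Lemme~5.4]{Oud}. Our Lemma~\ref{lem:min} is this fact for branching
processes, and we include a proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Transition systems}

A \emph{labelled transition system} (LTS) has an alphabet of actions, finitely many
states, an initial state, and finitely many transitions, each with a source state,
a target state, and an action. Several transitions may join the same two states. An
\emph{execution} from a state $s$ is a finite or infinite sequence of consecutive
transitions starting at $s$. A \emph{history} is an execution from the initial
state, and its sequence of actions is a \emph{trace}. We write $\Tr(\A)$ for the set
of finite and infinite traces of $\A$.

Fix LTSs $\A_1,\dots,\A_n$ with alphabets $\Sigma_1,\dots,\Sigma_n$. The states of
their \emph{parallel composition} $\PA$, called \emph{global states}, are the tuples
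of states of the components, and the initial one is the tuple of initial states. A
\emph{global transition} with action $a$ consists of one $a$-transition of each
$\A_j$ with $a\in\Sigma_j$. These components \emph{participate} in it. It can be
taken whenever they are in its source states. It moves them to its target states
and leaves the other components unchanged.

\subsection{Branching processes}

The \emph{unfolding} $\U$ of $\PA$ is an acyclic Petri net whose places and
transitions are called \emph{conditions} and \emph{events}. It is built as
follows~\cite{EH}. Initially there is one marked condition for each component,
labelled by its initial state. Whenever a reachable marking contains a set of
conditions labelled by the source states of a global transition, we add, once, an
event labelled by this transition. It consumes these conditions and produces new
ones, labelled by the target states. A \emph{$j$-condition} is a condition labelled
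by a state of $\A_j$, and a \emph{$j$-event} is an event in which $\A_j$
participates.

For nodes $x,y$ we write $x<y$, and say that $x$ is \emph{below} $y$ and $y$ is
\emph{above} $x$, if a nonempty path leads from $x$ to $y$. A set of events is
\emph{causally closed} if it contains all events below its members. A
\emph{branching process} is the subnet of $\U$ formed by the initial conditions, a
causally closed set of events, and their outputs. A \emph{configuration} is a
causally closed set of events no two of which consume the same condition. For every
node $x$, the set $[x]$ of events $e\le x$ is a finite configuration. Two events are
\emph{concurrent} if they belong to a common configuration and are incomparable
for~$\le$.

For a finite configuration $C$, the marking $M(C)$ consists of the conditions that
are initial or produced by $C$, and are not consumed by $C$. Its labels form a global
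state $\St(C)$. We abbreviate $M([x])$ and $\St([x])$ to $M(x)$ and $\St(x)$. The
\emph{depth} of an event is the greatest length of a chain of events ending in it.
The following properties are standard (see \cite[Chapter~3]{EH}).
\begin{enumerate}
\item[(U1)] The $j$-events of a configuration $C$ form a chain. The first consumes
the initial $j$-condition, and each later one consumes the $j$-condition produced by
the previous one. If $C$ is finite, the last $j$-condition so obtained is the only
$j$-condition of $M(C)$. It is denoted by $M(C)_j$.
\item[(U2)] Let $C\subseteq D$ be finite configurations. The labels of the events of
$D\setminus C$, listed in any order compatible with $<$, form an execution from
$\St(C)$ to $\St(D)$. We call it an \emph{execution of $D\setminus C$}. Every finite
execution from $\St(C)$ is of this form for some $D$.
\item[(U3)] There are finitely many events of each depth.
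\end{enumerate}

\section{The Summary Problem}

Fix a component $\A_i$, the \emph{interface}. The \emph{projection} of a trace or of
an execution of $\PA$ is the sequence of its actions that belong to $\Sigma_i$. These
are the actions of the $i$-events, so by (U1) all executions of a set $D\setminus C$
have the same projection. We write $\Tr(\PA)|_{\Sigma_i}$ for the set of projections
of traces of $\PA$.

\begin{definition}[Summary]
A \emph{summary} of $\PA$ is an LTS $\Si$ with alphabet $\Sigma_i$ such that
$\Tr(\Si)=\Tr(\PA)|_{\Sigma_i}$.
\end{definition}

We now recall the solution of~\cite{EJS}. Algorithm~\ref{alg} grows a branching
process $\N$ and keeps two sets $\co$ and $\coc$ of events beyond which it does not
unfold. The set $\Ext(\N,\co,\coc)$ consists of the events $e$ of $\U$ outside $\N$
such that all events below $e$ are in $\N$, and none is in $\co\cup\coc$.

\begin{definition}[Strong cause]
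For events $e',e$ we write $e'\ll e$ if $e'<e$ and every condition of
$M(e')\setminus M(e)$ is below every condition of $M(e)\setminus M(e')$.
\end{definition}

\begin{definition}[Cut-off and cut-off candidate]\label{def:co}
An $i$-event $e$ is a \emph{cut-off} if, when it is chosen, $\N$ already contains an
$i$-event $e'$ with $\St(e')=\St(e)$.

Let $\Ico(e)$ be the set of $i$-events of $\N$ that are not cut-offs and are
concurrent with $e$. An event $e$ that is not an $i$-event is a \emph{(cut-off)
candidate of $\N$} if $\N$ contains an event $e'$ such that
\[
e'\ll e,\qquad \St(e')=\St(e),\qquad M(e')_i=M(e)_i,\qquad \Ico(e)\subseteq\Ico(e').
\]
In both cases $e'$ is called a \emph{companion} of $e$. An event \emph{frees} a
candidate if the latter ceases to be a candidate when the event is added to $\N$.
\end{definition}

\begin{algorithm}[htbp]
\begin{algorithmic}
\State $\N:=$ the branching process without events;\quad $\co:=\emptyset$;\quad $\coc:=\emptyset$
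\While{$\Ext(\N,\co,\coc)\neq\emptyset$}
\State choose any $e\in\Ext(\N,\co,\coc)$
\State {\bf if} $e$ is a cut-off {\bf then} add $e$ to $\co$
\State {\bf else if} $e$ is a candidate of $\N$ {\bf then} add $e$ to $\coc$
\State {\bf else} remove from $\coc$ the events that $e$ frees
\State add $e$ and its outputs to $\N$
\EndWhile
\end{algorithmic}
\caption{The unfolding procedure of~\cite{EJS}.}\label{alg}
\end{algorithm}

After termination, let $\equiv$ be the least equivalence on the $i$-conditions of
$\N$ such that $M(e)_i\equiv M(e')_i$ for each cut-off $e$ and its companion $e'$.
Write $\cls{b}$ for the class of $b$. The \emph{folding} $\Si$ is the LTS whose states
are these classes, with the class of the initial $i$-condition as initial state. Each
$i$-event of $\N$, with action $a$, input $i$-condition $b$, and output
$i$-condition $b'$, gives an $a$-transition from $\cls{b}$ to $\cls{b'}$.

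By construction, $b\equiv b'$ implies $\St(b)=\St(b')$. Call an $i$-condition of $\N$
\emph{principal} if it is not produced by a cut-off. Since a cut-off is added after
its companion, every class contains a principal condition.

\section{The Proof}

Consider any run of the algorithm, terminating or not. From now on $\N$ is the union
of the branching processes constructed during the run, and ``candidate'' means
candidate of $\N$. We first describe $\N$ in terms that no longer involve the freeing
of events.

\begin{lemma}\label{lem:run}
\begin{enumerate}
\item[(a)] Only finitely many $i$-events of $\N$ are not cut-offs.
\item[(b)] No event of $\N$ is above a cut-off or a candidate.
\item[(c)] If the run terminates, then $\N$ contains every event of $\U$ that is not
above a cut-off or a candidate.
\end{enumerate}
\end{lemma}

\begin{proof}
The events in (a) have pairwise distinct global states, which proves (a).

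As the branching process grows, the set $\Ico(e)\setminus\Ico(e')$ can only grow, and
the other requirements on a candidate $e$ depend on $[e]$ alone. So an event that at
some stage is not a candidate never becomes one, not even in the limit. Moreover,
only an $i$-event that is not a cut-off can free a candidate, and such events reach
the last branch of the algorithm. Hence, after each iteration, $\coc$ is exactly the
set of candidates in the current branching process.

Now (b) follows by looking at the iteration in which an event is added. For (c), if
such an event $f$ were missing, then a minimal event of $[f]$ outside $\N$ would
belong to $\Ext(\N,\co,\coc)$ at the end of the run. \qed
\end{proof}

The next lemma will give termination. ``Almost all'' means all but finitely many.

\begin{lemma}\label{lem:min}
If $\N$ is infinite, then it has an infinite configuration $C$ such that each event
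of $C$ is below almost all events of $C$.
\end{lemma}

\begin{proof}
Let $C_0=\{z_1,z_2,\dots\}$ be the set of events of $\N$. For $k\ge1$, let $C_k$ be
$\{z\in C_{k-1}\mid z\not\ge z_k\}$ if this set is infinite, and $C_{k-1}$ otherwise.
Let $C=\bigcap_k C_k$. Each $C_k$ is infinite and causally closed, so by (U3) it
contains events of every depth. The same holds for $C$, because the $C_k$ decrease
and each depth has finitely many events. Thus $C$ is infinite and causally closed.

If $z_k\in C$, then step $k$ did not remove $z_k$, so almost all events of
$C_{k-1}\supseteq C$ are above $z_k$. In particular, any two events of $C$ lie in a
common set $[z]$, and so $C$ is a configuration. \qed
\end{proof}

The last lemma shows that an execution passing through a candidate can be shortened.

\begin{lemma}\label{lem:loop}
Let $b$ be a principal condition, and let $D\supseteq[b]$ be a finite configuration
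of $\U$ that contains a candidate. Then $D\setminus[b]$ has an execution
$\rho_1\rho_2\rho_3$ such that $\rho_2$ is nonempty, has no interface action, and
starts and ends in the same global state.
\end{lemma}

\begin{proof}
Let $e\in D$ be a candidate with companion $e'$, and let $L=[e]\setminus[e']$. The set
$L$ contains $e$, and it contains no $i$-event because $M(e')_i=M(e)_i$. We claim
that $L\cap[b]=\emptyset$.

Suppose that $x\in L\cap[b]$. Then $b$ is produced by an $i$-event $d\ge x$ of $\N$,
which is not a cut-off. We have $d\notin[e']$ since $x\notin[e']$, and $d\notin L$
since $d$ is an $i$-event. So $d\notin[e]$. Further, $d$ is not above $e$, by
Lemma~\ref{lem:run}(b). As both events lie in $D$, they are concurrent, and therefore
$d\in\Ico(e)\subseteq\Ico(e')$.

On the other hand, a path from $x$ to $d$ must leave $[e]$. It does so through a
condition $c$ produced by $L$ and consumed by $D\setminus[e]$. No other event of $D$
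consumes $c$, so $c\in M(e)\setminus M(e')$. The first condition $c'$ on a path from
$e'$ to $e$ belongs to $M(e')\setminus M(e)$. Since $e'\ll e$, we get $e'<c'<c<d$.
This contradicts $d\in\Ico(e')$ and proves the claim.

Now let $\rho_1,\rho_2,\rho_3$ be executions of the three successive differences in
the chain of configurations
\[
[b]\ \subseteq\ [b]\cup[e']\ \subseteq\ [b]\cup[e]\ \subseteq\ D .
\]
By the claim, the middle difference is $L$, and $[b]\setminus[e']=[b]\setminus[e]$.
So, by (U2), one and the same sequence of global transitions leads from $\St(e')$ to
$\St([b]\cup[e'])$ and from $\St(e)$ to $\St([b]\cup[e])$. Since $\St(e')=\St(e)$, it
follows that $\St([b]\cup[e'])=\St([b]\cup[e])$, and these are the two ends of
$\rho_2$. \qed
\end{proof}

\begin{theorem}[{\cite[Theorem~2]{EJS}}]\label{thm:main}
For every $\PA$, every interface $\A_i$, and every order of choosing events,
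Algorithm~\ref{alg} terminates, and the folding $\Si$ is a summary of $\PA$.
\end{theorem}

\begin{proof}
\emph{Termination.} Suppose that $\N$ is infinite, and take $C$ as in
Lemma~\ref{lem:min}. Every event of $C$ is below another one, so by
Lemma~\ref{lem:run}(b) $C$ contains neither cut-offs nor candidates. Let $J$ be the
set of those $j$ for which $C$ has infinitely many $j$-events. By
Lemma~\ref{lem:run}(a), we have $i\notin J$, and the pair $(\St(e),\Ico(e))$ takes
only finitely many values. Let $X\subseteq C$ be an infinite set on which this pair
is constant. After discarding finitely many events from $X$, we may assume that each
event of $X$ is above all $j$-events of $C$ with $j\notin J$, as these are finite in
number. Then $X$ contains no $i$-event, and for $j\notin J$ the condition $M(e)_j$ is
the same for all $e\in X$.

Fix $e'\in X$. For each $j\in J$, some $x_j\in C$ consumes $M(e')_j$, by (U1). Using
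the property of $C$, choose for each $k\in J$ a $k$-event $y_k\in C$ above all the
$x_j$, and then an event $e\in X$ above $e'$ and all the $y_k$. We obtain
\[
M(e')_j<x_j<y_k<M(e)_k\qquad\text{for all } j,k\in J .
\]
Since $M(e')$ and $M(e)$ agree outside $J$, this gives $e'\ll e$, and also
$M(e')_i=M(e)_i$. So $e\in C$ is a candidate with companion $e'$, a contradiction.

\medskip
$\Tr(\Si)\subseteq\Tr(\PA)|_{\Sigma_i}$. Consider the $a$-transition of $\Si$ given by
an $i$-event $f$ with input $i$-condition $b$ and output $i$-condition $b'$. By (U1),
$f$ is the only $i$-event of $[b']\setminus[b]$. So an execution of this set leads
from $\St(b)$ to $\St(b')$ and has projection $a$. Equivalent conditions have the
same global state, so these executions can be concatenated along any finite or
infinite history of $\Si$. The result is a history of $\PA$ whose projection is the
given trace.

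\medskip
$\Tr(\PA)|_{\Sigma_i}\subseteq\Tr(\Si)$. We prove the following, by induction on the
length of $\rho$.
\begin{quote}
$(*)$\quad If $b$ is an $i$-condition of $\N$ and $\rho$ is a finite execution of
$\PA$ from $\St(b)$, then the projection of $\rho$ labels an execution of $\Si$ from
$\cls{b}$.
\end{quote}
If the projection is empty, there is nothing to prove. Otherwise, we may replace $b$
by an equivalent condition and assume that it is principal. By (U2), $\rho$ is an
execution of $D\setminus[b]$ for some finite configuration $D\supseteq[b]$.

\smallskip\noindent
1. \emph{$D$ contains a candidate.} By Lemma~\ref{lem:loop}, $\rho_1\rho_3$ is an
execution from $\St(b)$ that is shorter than $\rho$ and has the same projection. The
induction hypothesis applies to it.

\smallskip\noindent
2. \emph{$D$ contains no candidate.} Let $f$ be the first $i$-event of
$D\setminus[b]$, with action $a$ and output $i$-condition $b'$. By (U1), $f$ consumes
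$b$, and all $i$-events below $f$ lie in $[b]$. None of them is a cut-off, because $b$
is principal and by Lemma~\ref{lem:run}(b). So $f$ belongs to $\N$ by
Lemma~\ref{lem:run}(c), and $\Si$ has an $a$-transition from $\cls{b}$ to $\cls{b'}$.
Let $\rho'$ be an execution of $D\setminus[b']$. It starts at $\St(b')$ and is shorter
than $\rho$, and the projection of $\rho$ is $a$ followed by that of $\rho'$. The
induction hypothesis for $b'$ and $\rho'$ completes the proof of $(*)$.

\smallskip
Now let $\sigma\in\Tr(\PA)|_{\Sigma_i}$. Each finite prefix of $\sigma$ is the
projection of a finite history, and so is a trace of $\Si$, by $(*)$ for the initial
$i$-condition. This settles the case of a finite $\sigma$. If $\sigma$ is infinite,
the histories of $\Si$ labelled by its finite prefixes form an infinite, finitely
branching tree. By K\"onig's lemma the tree has an infinite branch, so
$\sigma\in\Tr(\Si)$. \qed
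\end{proof}

The result for systems that cannot run silently forever~\cite[Theorem~1]{EJS}, on
which the original proof builds, is now a special case. Indeed, a candidate $e$ with
companion $e'$ yields a reachable silent loop $[e]\setminus[e']$. So such systems have
no candidates, and the algorithm uses cut-offs only.

\section{Extension: Weights}

The same proof gives the weighted result of~\cite{EJS}. Suppose that the transitions
of the components have nonnegative weights. The weight $w$ of a global transition, of
a finite execution, or of a finite set of events is the sum of the weights of its
parts. The transition of $\Si$ given by an $i$-event with input and output
$i$-conditions $b$ and $b'$ receives the weight $w([b']\setminus[b])$.

\begin{theorem}[{\cite[Theorem~4]{EJS}}]
For each finite $\sigma\in\Tr(\Si)$, the least weight of a history of $\Si$ labelled
by $\sigma$ equals the least weight of a finite history of $\PA$ with projection
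$\sigma$.
\end{theorem}

\begin{proof}
In the proof of Theorem~\ref{thm:main}, the first inclusion turns a finite history of
$\Si$ into a history of $\PA$ of the same weight. For the converse, add to $(*)$ the
requirement that the execution of $\Si$ has weight at most $w(\rho)$. This holds for
the empty execution of $\Si$. It is preserved in Case~1 because
$w(\rho_1\rho_3)\le w(\rho)$, and in Case~2 because
$w(\rho)=w([b']\setminus[b])+w(\rho')$. \qed
\end{proof}

\section{Conclusions}

We have reduced the correctness of the summarization algorithm of~\cite{EJS} to a
pigeonhole argument in a minimal infinite configuration and an induction on the
length of executions.

The proof also shows how much of strong causality is needed. Lemma~\ref{lem:loop}
uses only that $e'$ is below $e$ and below every condition of $M(e)\setminus M(e')$,
while the termination argument produces a pair $e'\ll e$. So both theorems remain
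true if $\ll$ is replaced by this weaker relation in Definition~\ref{def:co}. We have
not addressed the conjecture of~\cite{EJS} that ordinary causality suffices when
events are added in a suitable order.

\end{document}
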